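# Every 4-order polynomially complete lattice is finite

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goldstern and Shelah proved that on every infinite lattice some monotone function, of some finite arity, is not a polynomial. We show that arity 4 always suffices. This answers a question of Goldstern for every arity n ≥ 4. We also show that if a subdirectly irreducible lattice L has uncountable strong limit cardinality κ, then L² has an antichain of size κ. The exponent 2 is optimal.

## 1. Introduction

We work in ZFC. A lattice L is **n-order polynomially complete** (n-opc) if every monotone function Lⁿ → L is a polynomial function. It is **opc** if it is n-opc for every n. An n-opc lattice is m-opc for all m ≤ n, as one sees by adding dummy variables.

An *antichain* is a set of pairwise incomparable elements. Following [GS2], L has the **interpolation property** (1-IP) if, whenever b ≰ a and c ≤ d, some unary polynomial p satisfies p(a) = c and p(b) = d. For lattices with more than one element,

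$$\text{1-opc}\ \Longrightarrow\ \text{1-IP}\ \Longrightarrow\ \text{simple}\ \Longrightarrow\ \text{subdirectly irreducible}.$$

### Previous results

Wille [W] characterized the finite opc lattices. Kaiser and Sauer [KS] showed that an infinite 1-opc lattice must be bounded and uncountable. Ploščica and Haviar [PH] showed that an infinite opc lattice has size at least $\beth_\omega$, and Goldstern and Shelah [GS1] showed that its size must be strongly inaccessible. The strongest results known to me are the following two from [GS2].

* **(I)** There is no infinite opc lattice.
* **(II)** If L has the 1-IP and κ = |L| is a strong limit cardinal of uncountable cofinality, then Lⁿ has an antichain of size κ for some finite n.

These proofs give no uniform bound on the arity. They obtain antichains from the coefficient tuples of polynomials, and the length of those tuples is uncontrolled. Goldstern [G2, §2] subsequently asked: "Can there be an infinite 1-o.p.c. lattice? If yes, what about 2-o.p.c.? etc." To my knowledge, the question had not been settled for any fixed arity.

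### New results

Our main theorem strengthens (I).

**Theorem A.** *There is no infinite 4-opc lattice. Hence there is no infinite n-opc lattice for any n ≥ 4.*

The proof does not use (I), (II) or [GS1], and it applies beyond lattices. An **ordered algebra** is a poset P with a set Φ of monotone operations of finite positive arity. Its polynomials are the functions built from projections, constants and members of Φ. The term n-opc is defined as before.

**Theorem B.** *Let (P, Φ) be an infinite ordered algebra with a least and a greatest element. Suppose that Φ is countable or |Φ| < |P|, and that every member of Φ has arity at most r, where r ≥ 1. Then (P, Φ) is not 2r-opc.*

We also strengthen (II). We replace the unspecified exponent by the optimal one, remove the cofinality assumption, and weaken the 1-IP to subdirect irreducibility.

**Theorem C.** *Let L be a subdirectly irreducible lattice and λ an infinite cardinal.*

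1. *If $|L|>2^\lambda$, then L² has an antichain of size λ⁺.*
2. *If $|L|>2^{2^\lambda}$, then L has an antichain of size λ⁺.*
3. *If κ ≤ |L| is an uncountable strong limit cardinal, then L² has an antichain of size κ.*

**Theorem D.** *For every singular cardinal κ there is a lattice of size κ with the 1-IP that has no antichain of size κ. Thus the exponent 2 in Theorem C(3) cannot be lowered, even under the hypotheses of (II).*

Goldstern's question for n = 1, 2, 3 is not settled here. Section 6 gives restrictions on the size of a possible example.

The idea behind Theorems A and B is to examine the basic operations instead of the coefficients of polynomials. For a lattice, suppose that each set {(x,y) : x ∨ y ≥ v} is the upward closure of a small set. Then all polynomials, whatever their coefficients, satisfy a continuity condition over one small set. This prevents them from defining all principal filters. So the join must produce a long sequence in L² in which no term lies below a later one. The meet produces a dual sequence, and pairing the two gives an antichain in L⁴.

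We use the following standard facts [J]:

* Ramsey's theorem;
* Fodor's pressing-down lemma;
* König's inequality $\kappa^{\operatorname{cf}\kappa}>\kappa$;
* the Erdős–Rado relation $(2^\lambda)^+\to(\lambda^+)^2_\lambda$;
* the identity $2^\lambda=(2^{<\lambda})^{\operatorname{cf}\lambda}$ for singular λ.

## 2. Preliminaries

An *upset* is an upward closed subset of a poset. We write ↑X for the upward closure of X, and say that X *generates* ↑X. The bounds of a bounded poset are denoted 0 and 1.

The three lemmas in this section are known. We include their short proofs.

**Lemma 2.1.** *Let P be a bounded poset and A an antichain in a poset Q. Every map h : A → P extends to a monotone map Q → P.*

*Proof.* Give the value 1 to every element strictly above a member of A. Give the value 0 to all other elements outside A. ∎

**Lemma 2.2** (cf. [KS], [G2]). *An infinite bounded poset P has at least $2^{\aleph_0}$ monotone self-maps.*

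*Proof.* If P has an infinite antichain, apply Lemma 2.1. Otherwise, by Ramsey's theorem and duality, we may assume that P contains a chain c₀ < c₁ < ⋯.

For S ⊆ ω, let $h_S(x)$ be the least element of the well-ordered set {cₙ : n ∈ S} ∪ {1} that is ≥ x. Each $h_S$ is monotone, and its range determines S. ∎

**Lemma 2.3** ([KS]; the argument is from [ES]). *Every 1-opc lattice L is bounded.*

*Proof.* Suppose that L has no greatest element. Being a lattice, it has no maximal element, so it contains a well-ordered chain W without an upper bound. The function

$$h(x)=\min\{w\in W:w\not\le x\}$$

is monotone, and h(x) ≰ x for all x. On the other hand, if b lies above all coefficients of a unary polynomial p, then p(b) ≤ b. So h is not a polynomial. The argument for a least element is dual. ∎

## 3. Proofs of Theorems A and B

Let (P, Φ) be an infinite bounded ordered algebra. For a ∈ P define monotone functions

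$$
\chi_a(x)=\begin{cases}1&\text{if }x\ge a,\\0&\text{otherwise,}\end{cases}
\qquad
\chi^a(x)=\begin{cases}0&\text{if }x\le a,\\1&\text{otherwise.}\end{cases}
$$

For a k-ary operation f ∈ Φ and v ∈ P, put

$$U(f,v)=\{z\in P^k:f(z)\ge v\}.$$

This is an upset of $P^k$.

**Lemma 3.1.** *Let θ be an uncountable regular cardinal with |Φ| < θ ≤ |P|. Suppose that $\chi_a$ is a polynomial for every a ∈ P. Then some U(f,v) is not generated by fewer than θ elements.*

*Proof.* Suppose not. For all f ∈ Φ and v ∈ P, choose a set G(f,v) of size less than θ with ↑G(f,v) = U(f,v).

Put D₀ = {1}. Obtain $D_{i+1}$ from $D_i$ by adding all coordinates of all members of G(f,v), for f ∈ Φ and $v\in D_i$. Let $D=\bigcup_{i<\omega}D_i$. Since θ is regular and uncountable and |Φ| < θ, we have |D| < θ. By construction,

$$G(f,v)\subseteq D^k\qquad\text{for every }k\text{-ary }f\in\Phi\text{ and every }v\in D. \tag{1}$$

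For S ⊆ P, write $S^u$ for the set of upper bounds of S, with $\varnothing^u=P$.

**Claim.** *Let p be a unary polynomial with arbitrary coefficients in P. Let a ∈ P and v ∈ D satisfy p(a) ≥ v. Then there is a finite S ⊆ D such that*

$$a\in S^u\subseteq\{x\in P:p(x)\ge v\}.$$

We prove this by induction on the construction of p, for all v ∈ D simultaneously. If p is constant, take S = ∅. If p is the identity, take S = {v}.

Now let p = f(p₁,…,pₖ) with f ∈ Φ. The tuple (p₁(a),…,pₖ(a)) belongs to U(f,v), so it lies above some (v₁,…,vₖ) ∈ G(f,v). By (1), each vᵢ belongs to D. The induction hypothesis gives finite sets Sᵢ ⊆ D with

$$a\in S_i^u\subseteq\{x:p_i(x)\ge v_i\}.$$

Let S = S₁ ∪ ⋯ ∪ Sₖ. Then $a\in S^u$, and every $x\in S^u$ satisfies

$$p(x)=f(p_1(x),\dots,p_k(x))\ge f(v_1,\dots,v_k)\ge v.$$

This proves the claim.

Apply the claim to $p=\chi_a$ and v = 1. We obtain a finite set $S_a\subseteq D$ with

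$$a\in S_a^u\subseteq\{x:x\ge a\}.$$

Thus a is the least element of $S_a^u$, so the map $a\mapsto S_a$ is injective. But D has fewer than θ finite subsets, whereas |P| ≥ θ. This is a contradiction. ∎

**Proposition 3.2.** *Suppose that every member of Φ has arity at most r, and that all the functions $\chi_a$ and $\chi^a$ are polynomials. Then $P^{2r}$ has an antichain of size θ for every uncountable regular θ with |Φ| < θ ≤ |P|.*

*Proof.* Let $U(f,v)\subseteq P^k$ be given by Lemma 3.1. Since this upset is not generated by fewer than θ elements, we can choose recursively

$$s_\beta\in U(f,v)\setminus{\uparrow}\{s_\alpha:\alpha<\beta\}\qquad(\beta<\theta).$$

Padding with zeros, we regard each $s_\beta$ as an element of $P^r$. Then

$$s_\alpha\not\le s_\beta\qquad(\alpha<\beta<\theta). \tag{2}$$

Reversing the order of P keeps the operations monotone and interchanges $\chi_a$ with $\chi^a$. The same argument therefore gives elements $t_\beta\in P^r$ such that, in the original order,

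$$t_\beta\not\le t_\alpha\qquad(\alpha<\beta<\theta). \tag{3}$$

Let α < β. By (2), $(s_\alpha,t_\alpha)\not\le(s_\beta,t_\beta)$. By (3), $(s_\beta,t_\beta)\not\le(s_\alpha,t_\alpha)$. So these pairs form an antichain of size θ in $P^{2r}$. ∎

**Proof of Theorem B.** Let κ = |P|, and suppose that (P, Φ) is 2r-opc. Since |Φ| ≤ κ, there are at most κ polynomials. Lemma 2.2 shows that κ is uncountable, so |Φ| < κ under either hypothesis on Φ. Put

$$\theta=\max\{\aleph_1,\ \operatorname{cf}\kappa,\ |\Phi|^+\}.$$

This is an uncountable regular cardinal with |Φ| < θ ≤ κ. All monotone unary functions are polynomials, so Proposition 3.2 gives an antichain of size θ in $P^{2r}$. By Lemma 2.1, the number of monotone functions $P^{2r}\to P$ is at least

$$\kappa^\theta\ge\kappa^{\operatorname{cf}\kappa}>\kappa.$$

They cannot all be polynomials. ∎

**Proof of Theorem A.** A 4-opc lattice is bounded by Lemma 2.3. Apply Theorem B with Φ = {∨, ∧} and r = 2. ∎

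## 4. Proof of Theorem C

As in [GS2], we count types to find distinct elements that a small set of parameters cannot distinguish. The new point is that equality of types cannot be a congruence. A single join or meet witnesses this, so we never need a long polynomial.

Let L be a lattice and D ⊆ L. Let $\mathcal U(D)$ be the family of all sets

$$\{x:p(x)\ge d\}\qquad\text{and}\qquad\{x:p(x)\not\le d\},$$

where d ∈ D and p is a unary polynomial with coefficients in D. These sets are upsets, and $|\mathcal U(D)|\le |D|+\aleph_0$.

Write $u\equiv_D x$ if u and x belong to the same members of $\mathcal U(D)$. This equivalence relation has at most $2^{|D|+\aleph_0}$ classes. If $u\equiv_D x$, d ∈ D and $U\in\mathcal U(D)$, then

$$d\le u\iff d\le x,\qquad\quad u\le d\iff x\le d, \tag{4}$$

$$u\vee d\in U\iff x\vee d\in U. \tag{5}$$

For (4), take p to be the identity. For (5), note that {z : z ∨ d ∈ U} also belongs to $\mathcal U(D)$.

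Passing to the dual lattice replaces the members of $\mathcal U(D)$ by their complements and leaves $\equiv_D$ unchanged.

**Lemma 4.1.** *Let L be subdirectly irreducible. Let θ be an uncountable regular cardinal such that $2^\mu<|L|$ for all μ < θ. After possibly replacing L by its dual, there are an upset U and elements $x_\alpha,y_\alpha$ (α < θ) with the following properties.*

* **(a)** *For every α, $y_\alpha\notin U$ and $x_\alpha\vee y_\alpha\in U$.*
* **(b)** *If α < β and $x_\beta\vee y_\alpha\in U$, then $y_\alpha\vee y_\beta\in U$.*
* **(c)** *The pairs $(x_\alpha,y_\alpha)$ form an antichain of size θ in L².*

*Proof.* By subdirect irreducibility, there are distinct e, e′ ∈ L that are identified by every congruence other than equality.

We construct an increasing sequence of sets $D_\alpha\subseteq L$ for α < θ. We start with D₀ = {e, e′}, take unions at limit stages, and add finitely many elements at each successor stage. Thus $|D_\alpha|<\theta$.

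At stage α, the relation $\equiv_{D_\alpha}$ has fewer than |L| classes, so it is not equality. By (4), it does not identify e and e′. Hence it is not a congruence. So there are

* elements $u_\alpha\equiv_{D_\alpha}x_\alpha$ and $c_\alpha$ of L,
* an operation $*_\alpha\in\{\vee,\wedge\}$, and
* a set $U_\alpha\in\mathcal U(D_\alpha)$ containing exactly one of $u_\alpha*_\alpha c_\alpha$ and $x_\alpha*_\alpha c_\alpha$.

Put

$$D_{\alpha+1}=D_\alpha\cup\{u_\alpha,\ x_\alpha,\ u_\alpha*_\alpha c_\alpha,\ x_\alpha*_\alpha c_\alpha\}.$$

Each $U_\alpha$ is defined from finitely many parameters. Thus, for every nonzero limit α, we have $U_\alpha\in\mathcal U(D_\gamma)$ for some γ < α. By Fodor's lemma, a single γ works for stationarily many α. Since $|\mathcal U(D_\gamma)|<\theta$, there are θ stages with the same set $U_\alpha=U$ and the same operation. Keep only these stages, and reindex them increasingly by θ.

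If the common operation is ∧, pass to the dual lattice and replace U by its complement. We may therefore assume that it is ∨. Interchanging $u_\alpha$ and $x_\alpha$ where necessary, we may also assume that

$$u_\alpha\vee c_\alpha\notin U,\qquad x_\alpha\vee c_\alpha\in U.$$

Put $y_\alpha=u_\alpha\vee c_\alpha$. For α < β we now have

$$x_\alpha,y_\alpha\in D_\beta,\qquad U\in\mathcal U(D_\beta),\qquad x_\beta\equiv_{D_\beta}u_\beta\le y_\beta.$$

(a) This holds because U is an upset and $x_\alpha\vee y_\alpha\ge x_\alpha\vee c_\alpha$.

(b) If $x_\beta\vee y_\alpha\in U$, then $u_\beta\vee y_\alpha\in U$ by (5). Hence $y_\beta\vee y_\alpha\in U$.

(c) Let α < β. Suppose first that $(x_\alpha,y_\alpha)\le(x_\beta,y_\beta)$. By (4), $x_\alpha\le u_\beta\le y_\beta$. Hence $y_\beta\ge x_\alpha\vee y_\alpha\in U$, contrary to (a).

Suppose next that $(x_\beta,y_\beta)\le(x_\alpha,y_\alpha)$. Then $u_\beta\le y_\alpha$, so $x_\beta\le y_\alpha$ by (4). Hence $y_\alpha\ge x_\beta\vee y_\beta\in U$, again contrary to (a). ∎

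**Proof of Theorem C.** A lattice and its dual have the same antichains, as do their squares. So the possible dualization in Lemma 4.1 is harmless.

(1) Apply Lemma 4.1(c) with θ = λ⁺.

(2) Apply Lemma 4.1 with $\theta=(2^\lambda)^+$. Colour each pair α < β as follows:

* colour 0 if $x_\beta\vee y_\alpha\in U$;
* colour 1 if $x_\beta\vee y_\alpha\notin U$ and $x_\alpha\vee y_\beta\in U$;
* colour 2 if neither join belongs to U.

By the Erdős–Rado theorem there is a homogeneous set H of order type λ⁺. We will use the observation that two elements outside U whose join lies in U are incomparable.

If H has colour 0, then (a), (b) and the observation show that the elements $y_\alpha$, α ∈ H, are pairwise incomparable.

If H has colour 1, choose $\alpha_\xi,\beta_\xi\in H$ for ξ < λ⁺ so that $\alpha_\xi<\beta_\xi<\alpha_\eta$ whenever ξ < η. Put $z_\xi=x_{\beta_\xi}\vee y_{\alpha_\xi}$. Then $z_\xi\notin U$, while for ξ < η,

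$$z_\xi\vee z_\eta\ \ge\ x_{\beta_\xi}\vee y_{\alpha_\eta}\in U.$$

So the elements $z_\xi$ are pairwise incomparable.

If H has colour 2, then $x_\beta\vee y_\alpha\notin U$ for all distinct α, β ∈ H. By (a), this excludes $x_\alpha\le x_\beta$. So the elements $x_\alpha$, α ∈ H, are pairwise incomparable.

In each case L has an antichain of size λ⁺.

(3) If κ is regular, apply Lemma 4.1(c) with θ = κ.

Suppose that κ is singular, and let ν = cf κ. By (2), L has antichains of every size less than κ. Choose an antichain {bᵢ : i < ν}, enumerated without repetitions, and antichains Aᵢ (i < ν) whose sizes have supremum κ. Then

$$\bigcup_{i<\nu}A_i\times\{b_i\}$$

is an antichain of size κ in L². ∎

## 5. Proof of Theorem D

We use a theorem of Goldstern ([G1]; see also [G2, §4]): every infinite bounded lattice is a sublattice of a bounded lattice of the same cardinality that has the 1-IP.

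Let ν = cf κ < κ. Applying this theorem to the chain ν + 1, we obtain a bounded lattice K of size ν with the 1-IP that contains a strictly increasing sequence (cᵢ : i < ν). Choose pairwise disjoint infinite sets Aᵢ (i < ν), disjoint from K, with |Aᵢ| < κ and supᵢ |Aᵢ| = κ. Put

$$L=K\cup\bigcup_{i<\nu}A_i,$$

so that |L| = κ.

**The order.** We insert Aᵢ as an antichain between $c_i$ and $c_{i+1}$. Precisely, put a⁻ = a⁺ = a for a ∈ K, and put $a^-=c_i$ and $a^+=c_{i+1}$ for a ∈ Aᵢ. Define

$$a\le b\quad\iff\quad a=b\ \text{ or }\ a^+\le_K b^-.$$

This is a partial order extending that of K, with the same least and greatest elements.

If a and b are incomparable, then z is a common upper bound of them exactly when $a^+\vee b^+\le_K z^-$. Hence their join in L is a⁺ ∨ b⁺. Dually, their meet is a⁻ ∧ b⁻. So L is a lattice, and K is a sublattice.

**Antichains.** If i < j, every element of $A_i$ lies below every element of $A_j$. An antichain of L is therefore contained in K ∪ Aᵢ for some i, and so has size less than κ.

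**The 1-IP.** Let b ≰ a and c ≤ d in L. We move the pair (a,b) to (c,d) by a succession of unary polynomials. After applying x ↦ x ∧ b, we may assume that a < b.

Suppose that b ∈ Aᵢ. Then a ≤ cᵢ. For distinct s, t ∈ Aᵢ ∖ {b}, the polynomial (x ∨ s) ∧ (x ∨ t) sends (a,b) to $(c_i,c_{i+1})$. The case a ∈ Aᵢ is dual.

We may thus assume that a < b both lie in K. A polynomial over K then sends (a,b) to (0,1). Finally, (x ∨ c) ∧ d sends (0,1) to (c,d). ∎

## 6. The remaining arities

Section 4 restricts the possible sizes of infinite 2-opc lattices, and hence of infinite 3-opc lattices.

**Corollary 6.1.** *If L is an infinite 2-opc lattice, then $|L|=2^\lambda$ for some infinite cardinal λ. In particular, |L| is not a strong limit cardinal.*

*Proof.* The lattice L is bounded and simple. Let κ = |L|. By Lemma 2.1, $\kappa^\mu\le\kappa$ whenever L² has an antichain of size μ. Let λ be the least cardinal with $2^\lambda\ge\kappa$. It suffices to show that $2^\lambda\le\kappa$.

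If λ = ℵ₀, this follows from Lemma 2.2.

If λ is regular and uncountable, Lemma 4.1 with θ = λ gives an antichain of size λ in L². Hence $2^\lambda\le\kappa^\lambda\le\kappa$.

If λ is singular, then $2^{\operatorname{cf}\lambda}<\kappa$, so by Theorem C(1) there is an antichain of size cf λ in L². Hence

$$2^\lambda=(2^{<\lambda})^{\operatorname{cf}\lambda}\le\kappa^{\operatorname{cf}\lambda}\le\kappa.\qquad∎$$

**Remark 6.2.** In Theorem B, "2r-opc" cannot in general be replaced by "1-opc". The real interval [0,1] has exactly $2^{\aleph_0}$ monotone self-maps, which we list as $(h_t:t\in[0,1])$. Define

$$g(x,s,t)=\begin{cases}0&\text{if }s+t<1,\\ h_t(x)&\text{if }s+t=1,\\ 1&\text{if }s+t>1.\end{cases}$$

Then g is monotone and $h_t(x)=g(x,1-t,t)$. So ([0,1], {g}) is an infinite 1-opc ordered algebra. Consequently, no argument valid for all bounded ordered algebras of finite signature can exclude infinite 1-opc lattices.
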